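# Étale and Selmer K-theory without the norm residue theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clausen and Mathew proved that étale K-theory agrees with Selmer K-theory in degrees $\ge -1$. We give a short proof, in the same generality, that uses neither the Voevodsky–Rost norm residue theorem nor Thomason's hyperdescent theorem. Their place is taken by a one-page argument with the dual Steenrod algebra.

## 1. Introduction

Let $X$ be a quasi-compact quasi-separated spectral algebraic space whose structure sheaf is a sheaf of connective $E_2$-rings. Let $K$ be nonconnective K-theory and $K^{et}$ its étale sheafification (not its hypersheafification). Let $L_1$ be localization at $KU$, and put
$$K^{Sel}=L_1K\times_{L_1TC}TC .$$

**Theorem** (Clausen–Mathew [CM, Theorem 7.12]).

**(a)** *$K^{Sel}$ is an étale sheaf, and the resulting map $K^{et}(X)\to K^{Sel}(X)$ is an isomorphism on $\pi_n$ for $n\ge -1$.*

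**(b)** *The functor $R\mapsto K^{et}(\operatorname{Spec}R)$ on connective $E_2$-rings commutes with filtered colimits.*

**(c)** *Let $\Pi$ be a set of primes. Suppose that $X$ has finite Krull dimension and that, for each $p\in\Pi$, its residue fields have bounded virtual $p$-cohomological dimension. Then the $\Pi$-localization $K^{et}_\Pi$ is a hypersheaf on $X_{et}$.*

Part (a) is the main theorem [CM, Theorem 1.1]. Parts (b) and (c) are its complements.

### Previous work

Under finiteness hypotheses, hypersheafified K-theory was compared with $L_1K$ away from the characteristic by Thomason [Th, TT] and Rosenschon–Østvær [RØ], and with $TC$ at the characteristic by Geisser–Hesselholt [GH]. Clausen [Cl] combined the two by defining $K^{Sel}$. As far as I know, the only proof of (a) is the one in [CM].

Rigidity theorems compute the stalks of $F=\operatorname{fib}(K\to K^{Sel})$. The difficulty is that a sheaf of spectra with zero stalks need not vanish. Clausen and Mathew overcome it by proving that $F$ is bounded above *before* sheafification, on spaces of finite type over $\mathbb Z$. That is a Lichtenbaum–Quillen theorem, and it rests on the norm residue theorem.

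### What is new

We never bound $F$ before sheafifying. Let $V$ be the cofibre of the Adams self-map of the mod $p$ Moore spectrum. Proposition 2 shows that if a filtered colimit of connective $E_\infty$-rings $E_i$ is $p$-adically $ku$, then some $E_i\otimes V$ is already built from $H\mathbb F_p$-modules. By Gabber–Suslin rigidity, this applies to K-theory étale locally on $\operatorname{Spec}\mathbb Z[1/p]$. For $H\mathbb F_p$-modules, stalks do detect vanishing.

A second simplification is to apply the Dundas–Goodwillie–McCarthy theorem at the outset. After that, $E_2$-rings matter only for $TC$.

The proof of (a) and (b) therefore dispenses with the following ingredients of [CM]:

- the norm residue theorem, the Lichtenbaum–Quillen estimates and their separate proof at $2$;
- Nisnevich homotopy dimension and the hypercompleteness criteria;
- Tate–Thomason nilpotence of Galois actions;
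- the extension of [CMNN] to $E_2$-rings by noncommutative motives.

The K-theoretic results we quote are all inputs to [CM] as well. No result of [CM] is used.

Section 6 gives a short proof of (c). That statement contains Thomason's hyperdescent theorem, and it is the only place where we use the norm residue theorem. The explicit Lichtenbaum–Quillen range and the smashing theorem of [CM] are separate results, which we neither use nor reprove.

## 2. Inputs and conventions

Write $K^c=\tau_{\ge0}K$. When a prime $p$ is fixed, write $H=H\mathbb F_p$. A functor on commutative rings is *finitary* if it preserves filtered colimits. It is *rigid* if it inverts $R\to R/I$ for every henselian pair $(R,I)$.

**(I1)** [Bo, §4] The localization $L_1$ is smashing, and $\Phi=\operatorname{fib}(\mathbb S\to L_1\mathbb S)$ is torsion. The Adams self-map $v$ of $\mathbb S/p$ has positive degree and is a $KU$-equivalence, and $L_1Y/p=(Y/p)[v^{-1}]$ for every spectrum $Y$. Hence $L_1Y=Y_{\mathbb Q}$ if $Y$ is bounded above. Put $V=\operatorname{cofib}(v)$.

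**(I2)** Let $A$ be a strictly henselian local ring. Then $K_{-1}(A)=0$ [Dr, Theorem 3.7]. If $p\in A^\times$, then $K^c(A)^\wedge_p\simeq ku^\wedge_p$ as $E_\infty$-rings [Su, Ga]. Also $K^c(\mathbb F_p)/p\simeq H$ [Q].

**(I3)** For a connective ring spectrum $R$, the functor $\operatorname{fib}(K\to TC)$ inverts $R\to\pi_0R$ ([DGM]; see [BGT1, §9] for negative degrees). On commutative rings the trace is a natural map of $E_\infty$-rings [BGT2].

**(I4)** [CMM, Theorems A, C, G] On commutative rings, $\operatorname{fib}(K^c\to TC)/p$ is finitary and rigid. It vanishes on strictly henselian local rings of residue characteristic $p$.

**(I5)** Localizing invariants, finitary or not, are Nisnevich sheaves ([TT], [CMNN, Appendix A]; the argument needs no $E_\infty$-structure). On ordinary commutative rings their $L_1$-localizations are étale sheaves [CMNN, §5 and Appendix A]. The integral statement follows from the rational and $K(1)$-local ones by the arithmetic square. This is Čech descent only, not hyperdescent.

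**(I6)** ([BMMS, III.2]; see [AR, §5] for all these formulas.) Let $\mathcal A_*=H_*H$ be the dual Steenrod algebra.

- For $p$ odd, $\mathcal A_*$ is generated by the $\bar\xi_j$ ($j\ge1$) and $\bar\tau_j$ ($j\ge0$). Up to sign, $Q^{p^j}\bar\tau_j=\bar\tau_{j+1}$, and the Bockstein of $\bar\tau_j$ is $\bar\xi_j$. The image of $H_*ku\to\mathcal A_*$ contains $\bar\tau_2$.
- For $p=2$, $\mathcal A_*$ is generated by the $\bar\xi_j$ ($j\ge 1$), and $Q^{2^j}\bar\xi_j=\bar\xi_{j+1}$. The image of $H_*ku\to\mathcal A_*$ contains $\bar\xi_3$.

**(I7)** Étale cohomology commutes with filtered colimits of rings and of coefficients [SGA4, VII]. A finitely generated ring $R$ with no orderable residue field has $p$-cohomological dimension at most $2\dim R+1$ [SGA4, X.6.2]. The condition on residue fields can always be arranged étale locally, using the cover of $\mathbb Z$ by $\mathbb Z[\frac12,\zeta_4]$ and $\mathbb Z[\frac13,\zeta_3]$.

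### Sheaves

A *presheaf on $R$* is a functor $P$ from the category $\mathrm{Et}_R$ of étale $R$-algebras to spectra. For an $E_2$-ring we have $\mathrm{Et}_R=\mathrm{Et}_{\pi_0R}$ [HA, §7.5]. We extend $P$ to ind-étale algebras by filtered colimits, so its stalks are its values on strict henselizations. Bounds on presheaves are always uniform. We use three standard facts.

**(S1)** Restriction from $X_{et}$, or from the big site, to $\mathrm{Et}_R$ commutes with sheafification. Indeed, it preserves sheaves and colimits, and it takes covering sieves to locally surjective monomorphisms. For $X=\operatorname{Spec}R$, the sites $X_{et}$ and $\mathrm{Et}_R$ have the same sheaves.

**(S2)** $X$ is built from affines by finitely many Nisnevich squares [SAG, Theorem 3.4.2.1]. So a Nisnevich sheaf that vanishes on affines, or lies in degrees $\le m$ on affines, does so everywhere.

**(S3)** If $P$ is bounded above, then $P^{et}$ is a hypersheaf. There is a spectral sequence
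$$H^s(U,\pi^{et}_tP)\Rightarrow\pi_{t-s}P^{et}(U)$$
with finitely many terms in each total degree.

## 3. Eilenberg–Mac Lane modules

For a presheaf $P$, define the hypersheaf $\widehat P=\lim_n(\tau_{\le n}P)^{et}$.

Let $\Lambda$ be a commutative ring. Say that $R$ has *finite $\Lambda$-dimension* if there is a $d$ such that $H^s(U,\mathcal M)=0$ for all $s>d$, all $U\in\mathrm{Et}_R$ and all sheaves $\mathcal M$ of $\Lambda$-modules. If this holds and the $\pi_tP$ are presheaves of $\Lambda$-modules, then the defining tower gives a spectral sequence with finitely many columns:
$$H^s(U,\pi_t^{et}P)\Rightarrow\pi_{t-s}\widehat P(U),\qquad 0\le s\le d. \tag{1}$$
By (I7), the functor $P\mapsto\widehat P$ then commutes with filtered colimits of such presheaves, and $P\to\widehat P$ is an equivalence on stalks.

The following lemma is known; compare [CM, §2.3].

**Lemma 1.** *Suppose $R$ has finite $\Lambda$-dimension and $P$ is a presheaf of $H\Lambda$-modules. Then $P^{et}\simeq\widehat P$. In particular, $P^{et}=0$ if the stalks of $P$ vanish.*

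*Proof.* Presheaves of $H\Lambda$-modules are compactly generated by the discrete presheaves $H\Lambda[\operatorname{Hom}(U,-)]$. So $P$ is a filtered colimit of bounded presheaves $P_j$. Then
$$\widehat P=\operatorname{colim}\widehat{P_j}=\operatorname{colim}P_j^{et}$$
as presheaves. Now sheafify both sides. ∎

The next result is the new step.

**Proposition 2.** *Let $E=\operatorname{colim}E_i$ be a filtered colimit of connective $E_\infty$-rings, with $\pi_0E=\mathbb Z$ and $E^\wedge_p\simeq ku^\wedge_p$ as $E_\infty$-rings. Then there are an index $i$ and an $E_i$-module $M$ such that $E_i\otimes V$ lies in the thick subcategory of $E_i$-modules generated by $H\otimes M$.*

A similar passage to a finite stage, for the vanishing of a telescopic localization, appears in [ENY]. Here we need the Eilenberg–Mac Lane property, which involves infinitely many conditions. Dyer–Lashof operations reduce these to finitely many, as in Steinberger's splitting theorem [BMMS, III.4].

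*Proof.* The conclusion is preserved by base change. So we may replace $E_i$ by $E_i\times_{H\pi_0E_i}H\mathbb Z$, and assume that $\pi_0E_i=\mathbb Z$.

**Step 1: descend $H$ and its product.** Multiplication by the Bott class is an $E$-linear map $\beta:\Sigma^2E/p\to E/p$ with cofibre $H$. Since $\operatorname{Perf}(E)=\operatorname{colim}\operatorname{Perf}(E_i)$, this map is defined at some finite stage. From that stage on, put
$$M_i=\operatorname{cofib}(\beta:\Sigma^2E_i/p\to E_i/p),$$
and let $u:E_i\to M_i$ be the evident map. Then $M_i$ is perfect and connective, $\pi_0M_i=\mathbb F_p$, and $\operatorname{colim}M_i=H$.

Since $KU\otimes V=0$, the spectrum $E\otimes V\simeq ku\otimes V$ is bounded. Its homotopy groups are finite $p$-groups. Its Postnikov tower therefore builds it, as an $E$-module, from finitely many shifts of $H$.

This finite construction, the product $H\otimes_EH\to H$ and its unit homotopy all descend to a finite stage. So for all large $i$:

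- $E_i\otimes V$ lies in the thick subcategory generated by $M_i$;
- there is a map $\mu:M_i\otimes_{E_i}M_i\to M_i$ with $\mu(u\otimes1)\simeq\mathrm{id}$, for which $q:M_i\to H$ is multiplicative up to homotopy.

We do not need $\mu$ to be associative.

**Step 2: $q_*:H_*M_i\to\mathcal A_*$ is onto for large $i$.** The map $qu:E_i\to H$ is a map of $E_\infty$-rings. So its image in homology is closed under Dyer–Lashof operations and the Bockstein. For large $i$ this image contains $\bar\tau_2$, or $\bar\xi_3$ if $p=2$. By (I6), it then contains all but finitely many generators of $\mathcal A_*$.

The image of $q_*$ is a subring that contains these generators. It contains the finitely many others once $i$ is large enough, because $\operatorname{colim}H_*M_i=\mathcal A_*$. Fix such an $i$ and put $M=M_i$.

**Step 3: $M$ is a sum of shifts of $H$.** This is the argument of Milnor and Moore [MM]. Let $\psi$ be the coaction on $H_*M$, let $W\subset H_*M$ be the primitives, and choose a graded linear retraction $r:H_*M\to W$. It is represented by a map $f$ from $M$ to the generalized Eilenberg–Mac Lane spectrum with homotopy $W$. On homology,
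$$f_*=(1\otimes r)\psi:H_*M\to\mathcal A_*\otimes W.$$

The kernel of $f_*$ is a subcomodule, so a nonzero element of least degree in it would be primitive. But $f_*x=1\otimes x$ for primitive $x$. Hence $f_*$ is injective.

Given $a\in\mathcal A_n$ and $x\in W$, choose $y\in H_nM$ with $q_*y=a$. Since $q_*$ is a comodule map and is bijective in degree $0$, we have $\psi(y)\equiv a\otimes1$ modulo $\mathcal A_{<n}\otimes H_*M$. Therefore
$$f_*(yx)\equiv a\otimes x \pmod{\mathcal A_{<n}\otimes W}.$$
Induction on $n$ shows that $f_*$ is onto.

Finally, $p$ kills $\mathrm{id}_M=\mu(u\otimes 1)$, because $pu=0$. So the cofibre of $f$ is connective, has homotopy killed by $p^2$, and has no mod $p$ homology. It vanishes by the Hurewicz theorem.

**Conclusion.** By Step 3, the unit $\mathbb S\to M$ factors through $H$. So $u$ factors $E_i$-linearly through $H\otimes E_i$, and $\mathrm{id}_M=\mu(u\otimes1)$ factors $E_i$-linearly through $H\otimes M$. Thus $M$ is a retract of $H\otimes M$, and Step 1 finishes the proof. ∎

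## 4. The fibre of $K\to K^{Sel}$

By the definition of $K^{Sel}$,
$$F:=\operatorname{fib}(K\to K^{Sel})=\Phi\otimes\operatorname{fib}(K\to TC).$$
By (I3), $F(R)=F(\pi_0R)$. So in this section all rings are ordinary commutative rings. Let $N=\tau_{\ge0}F$, with the truncation taken objectwise.

**Lemma 3.**

1. *$F$ is finitary. The functor $N$ is finitary and rigid, is a $K^c$-module, and satisfies $L_1N=0$.*
2. *If $A$ is strictly henselian, then $F(A)$ lies in degrees $\le-2$, and $\pi_{-2}F(A)\to K_{-2}(A)$ is injective.*

*Proof.* Put $F^c=\Phi\otimes\operatorname{fib}(K^c\to TC)$. By (I1) there is a cofibre sequence
$$F^c\to F\to\operatorname{fib}\big(\tau_{<0}K\to(\tau_{<0}K)_{\mathbb Q}\big). \tag{2}$$
The last term is finitary and lies in degrees $\le-1$. Hence $N=\tau_{\ge0}F^c$.

The functor $F^c$ is a $K^c$-module by (I3). It is torsion, so finitariness and rigidity can be checked modulo each prime, where they follow from (I4). Next, $L_1F=0$ by construction, and $L_1\tau_{<0}F=0$ because $\tau_{<0}F$ is torsion and bounded above. This proves the first claim.

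For the second, $F^c(A)/p=0$ if $p$ is the residue characteristic, by (I4). For any other $p$ we have $TC(A)/p=0$, and (I2) gives
$$F^c(A)/p\simeq\operatorname{fib}(ku/p\to KU/p),$$
which lies in degrees $\le-3$. As $F^c(A)$ is torsion, it lies in degrees $\le-4$. Now apply (2) and the vanishing of $K_{-1}(A)$. ∎

**Proposition 4.** *$N^{et}=0$ on $\mathrm{Et}_R$, for every commutative ring $R$.*

*Proof.* **Reduction.** Suppose $R=\operatorname{colim}R_j$ is a filtered colimit, and let $f_j^*$ be the pullback of presheaves from $R_j$ to $R$. Étale algebras are finitely presented, so every finitary functor $P$ satisfies
$$P|_{\mathrm{Et}_R}=\operatorname{colim}_jf_j^*\big(P|_{\mathrm{Et}_{R_j}}\big). \tag{3}$$
The right adjoint of $f_j^*$ preserves sheaves, so $f_j^*$ preserves presheaves with zero sheafification. We may therefore assume that $R$ is finitely generated. The claim is étale local, so by (I7) we may also assume that $R$ has finite $\mathbb F_p$-dimension for every $p$.

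Fix $p$ and put $P=N\otimes V$. We first show that $P^{et}=0$.

**Away from $p$.** Let $\ell\ne p$ be a prime. Write the strict henselization of $\mathbb Z$ at $\ell$ as a filtered colimit of étale $\mathbb Z$-algebras. By (I2) and Proposition 2, one of these algebras $B$ has a $K^c(B)$-module $M$ such that $K^c(B)\otimes V$ lies in the thick subcategory generated by $H\otimes M$.

Over $R\otimes B$, the presheaf $N$ takes values in $K^c(B)$-modules. The modules $Y$ satisfying
$$(N\otimes_{K^c(B)}Y)^{et}=0$$
form a thick subcategory. It contains $H\otimes M$ by Lemma 1, since the stalks of $N$ vanish by Lemma 3. So it contains $K^c(B)\otimes V$, which means that $P^{et}$ vanishes over $R\otimes B$. As $\ell$ varies, the images of the $\operatorname{Spec}B$ cover $\operatorname{Spec}\mathbb Z[1/p]$. Hence $P^{et}$ vanishes over $R[1/p]$.

**Along $p$.** For $U\in\mathrm{Et}_R$, let $U^h$ be its henselization along $(p)$. This is the filtered colimit of the étale $U$-algebras $U'$ with $U/p\cong U'/p$. Nisnevich excision and the vanishing just proved give $P^{et}(U)\simeq P^{et}(U')$ for each such $U'$. So the map $P\to P^{et}$ factors through the presheaf
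$$U\mapsto P(U^h)\simeq N(U/p)\otimes V, \tag{4}$$
where the equivalence holds because $N$ is finitary and rigid.

By (I2),
$$N(U/p)/p=N(U/p)\otimes_{K^c(\mathbb F_p)}H$$
is a presheaf of $H$-modules. Its stalks vanish, because a quotient of a strictly henselian ring is strictly henselian or zero. By Lemma 1 its sheafification is zero. As $V$ is built from two shifts of $\mathbb S/p$, the same holds for (4). So the identity of $P^{et}$ factors through $0$.

**Conclusion.** We have shown that $v$ acts invertibly on $(N/p)^{et}$. Sheafification preserves colimits, so
$$(N/p)^{et}=\big((N/p)[v^{-1}]\big)^{et}=(L_1N/p)^{et}=0.$$
Thus every prime acts invertibly on $N^{et}$, and $N^{et}=(N_{\mathbb Q})^{et}=0$. ∎

## 5. Proof of (a) and (b)

We need descent for $TC$. It is due to Geisser–Hesselholt [GH], and to [CM, §5.3] for $E_2$-rings. We include a proof along the lines of these sources, [HA, 7.5.3.6] and [BMS, §3].

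**Lemma 5.** *For a connective $E_2$-ring $R$, the presheaf $TC$ on $\mathrm{Et}_R$ is a hypersheaf.*

*Proof.* Call a presheaf *quasi-coherent* if each of its homotopy presheaves has the form $U\mapsto M\otimes_{\pi_0R}\pi_0U$. These are sheaves with no higher cohomology on affines. So a quasi-coherent presheaf $P$ equals $\widehat P$ by (S3), and is a hypersheaf.

We claim that $THH$ is quasi-coherent. Let $U\in\mathrm{Et}_R$, and write $U^e=U\otimes U^{op}$. Then
$$THH(R)\otimes_RU\simeq R\otimes_{R^e}U\simeq(U\otimes_RU)\otimes_{U^e}U.$$
So the fibre of the map to $THH(U)$ is $J\otimes_{U^e}U$, where $J=\operatorname{fib}(U\otimes_RU\to U)$.

Lift the diagonal idempotent of $\pi_0U\otimes_{\pi_0R}\pi_0U$ to $\pi_0U^e$. The lift is central in $\pi_*U^e$. It acts as $0$ on $\pi_*J$ and as $1$ on $\pi_*U$. Hence $\operatorname{Tor}^{\pi_*U^e}(\pi_*J,\pi_*U)=0$, and $J\otimes_{U^e}U=0$. As $U$ is flat over $R$, this proves the claim.

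The group $C_p$ acts trivially on $\pi_nTHH$, since its action extends to the circle. So the homotopy presheaves of $(H\pi_nTHH)^{tC_p}$ are the kernel and cokernel of $p$ on $\pi_nTHH$, and this Tate construction is quasi-coherent too. Finally, by [NS, Lemma I.2.6 and §II.1],
$$THH^{tC_p}=\lim_n(\tau_{\le n}THH)^{tC_p},\qquad TC=\operatorname{fib}\Big(THH^{hS^1}\to\prod_p(THH^{tC_p})^{hS^1}\Big).$$
Hypersheaves are closed under extensions and limits, so the lemma follows. ∎

**Proof of (a).** Consider the fibre sequence
$$L_1\operatorname{fib}(K\to TC)\to K^{Sel}\to TC. \tag{5}$$
On affines the first term depends only on $\pi_0$, by (I3), so it is an étale sheaf by (I5). The last term is one by Lemma 5. Hence $K^{Sel}\to(K^{Sel})^{et}$ is a map of Nisnevich sheaves that is an equivalence on affines. It is an equivalence by (S2).

We obtain a fibre sequence
$$F^{et}\to K^{et}\to K^{Sel}. \tag{6}$$
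On affines, Proposition 4 gives $F^{et}=(\tau_{<0}F)^{et}$. This lies in degrees $\le-2$ by Lemma 3 and (S3). By (S2), the same bound holds on all of $X_{et}$. So $K^{et}(X)\to K^{Sel}(X)$ is bijective on $\pi_n$ for $n\ge0$, and injective on $\pi_{-1}$.

For surjectivity on $\pi_{-1}$, we need the first map in
$$H^0(X,\pi_{-2}^{et}F)=\pi_{-2}F^{et}(X)\to\pi_{-2}K^{et}(X)\to H^0(X,\pi_{-2}^{et}K)$$
to be injective. The composite is injective, because $\pi^{et}_{-2}F\to\pi^{et}_{-2}K$ is injective on stalks. Indeed, by Lemma 3 it is injective at a stalk $A$ even after mapping on to $K_{-2}(\pi_0A)$. ∎

**Proof of (b).** Both $K$ and $F$ preserve filtered colimits, so $K^{Sel}$ does. The functor $F^{et}=(\tau_{<0}F)^{et}$ preserves them by (3), (I7) and the spectral sequence (S3). Now use (6). ∎

## 6. The hypercompleteness complement

Nothing above depends on this section. We follow Thomason's reduction to fields [TT, §11]. The next lemma is an affine variant of the Zorn's lemma argument in [CM, §3].

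**Lemma 6.** *Let $P$ be a Nisnevich sheaf on a commutative ring $R$. Suppose that $P$ is connective on all henselian local ind-étale $R$-algebras. Then $P(B)$ is $(-d)$-connective for every ind-étale $R$-algebra $B$ of dimension $\le d$.*

*Proof.* Induct on $d$, starting with the zero ring. Let $n<-d$ and $f\in B$. Let $B'$ be either $(1+fB)^{-1}B$ or the henselization of $B$ along $(f)$. Then $f$ lies in the Jacobson radical of $B'$, so $\dim B'[1/f]<d$, and therefore $\pi_{n+1}P(B'[1/f])=0$. Nisnevich excision passes to filtered colimits, so
$$\pi_nP(B)\to\pi_nP(B[1/f])\times\pi_nP(B')$$
is injective.

Suppose $0\ne\alpha\in\pi_nP(B)$. By Zorn's lemma we may localize $B$ so that $\alpha$ stays nonzero but dies in every proper localization. The first choice of $B'$ shows that every $f$ is a unit or lies in the Jacobson radical. So $B$ is local.

For $f$ in the maximal ideal, $\pi_nP(B[1/f])=0$ by induction. The second choice of $B'$ then shows that $\alpha$ survives in the henselization along $(f)$, which is again local. Iterating, $\alpha$ survives in the henselization along every finitely generated proper ideal. So it survives in their colimit, the henselization of $B$. This contradicts the hypothesis. ∎

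When $\dim R<\infty$, Lemma 6 has two consequences.

- Equivalences of Nisnevich sheaves are detected on henselian local ind-étale algebras. To see this, apply the lemma to all shifts of the fibre.
- If the residue fields have bounded cohomological dimension for $\Lambda$-modules, then $R$ has finite $\Lambda$-dimension. To see this, apply the lemma to a shift of $R\Gamma_{et}(-,\mathcal M)$. The hypothesis always holds for $\Lambda=\mathbb Q$.

**Proof of (c).** The presheaf $F^{et}_\Pi$ is a filtered colimit of uniformly bounded above sheaves, so it is a hypersheaf. By (6), it remains to treat $K^{Sel}_\Pi$. Put
$$T=\operatorname{fib}\Big(K^{Sel}_\Pi\to\prod_{p\in\Pi}(K^{Sel})^\wedge_p\Big).$$
It suffices to show that $T$ and each $K^{Sel}/p$, for $p\in\Pi$, are hypersheaves.

*The rational part.* $T$ is a localizing invariant with rational values. For a $G$-Galois extension $f:R\to R'$, we have $f^*f_*=\sum_{g\in G}g$. The map $f_*f^*$ is multiplication by $[R']\in K_0(R)=K_0(\pi_0R)$, which is a unit rationally. So $T$ has Galois descent. Together with Nisnevich descent, this gives étale descent [SAG, Theorem B.6.4.1]. By Lemma 1 with $\Lambda=\mathbb Q$, $T$ is a hypersheaf.

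*Reduction to fields.* Hypercompleteness of the sheaf $K^{Sel}/p$ is an étale local question. So we may assume that $X=\operatorname{Spec}R$ has no orderable residue field. The residue fields then have $\mathrm{cd}_p=\mathrm{vcd}_p\le c$ for some $c$ [Se, II.4.1]. In particular, $R$ has finite $\mathbb Z/p^2$-dimension.

By (5) and Lemma 5, it suffices to prove that $Q\simeq\widehat Q$, where
$$Q=L_1\operatorname{fib}(K\to TC)/p=L_1\operatorname{fib}(K^c\to TC)/p.$$
We may take $R$ discrete. The functor $Q$ is finitary and rigid by (I4), and its homotopy groups are killed by $p^2$.

Let $B=\operatorname{colim}U_j$ be a henselian local ind-étale $R$-algebra, with residue field $\kappa$. Then $Q(B)\simeq Q(\kappa)$. Also $\operatorname{colim}\widehat Q(U_j)\simeq\widehat Q(\kappa)$, because by rigidity and (I7) the spectral sequences (1) for both sides begin with $H^s(\kappa,\pi_tQ(\kappa^{sep}))$. By Lemma 6, it remains to prove that $Q\simeq\widehat Q$ on $\mathrm{Et}_\kappa$.

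*Fields.* If $\operatorname{char}\kappa=p$, then $Q$ is the $L_1$-localization of an $H$-module, so it vanishes.

Otherwise $Q=(K/p)[v^{-1}]$. Consider the complete motivic filtration on $K/p$ [FS]. By the norm residue theorem [HW], its $n$-th graded piece is
$$\Sigma^{2n}\tau_{\ge-n}R\Gamma_{et}(-,\mu_p^{\otimes n}).$$
For $n\ge c$ the truncation has no effect, so $\operatorname{Fil}^cK/p$ is a hypersheaf. The remaining graded pieces are bounded, so $Q=(\operatorname{Fil}^cK/p)[v^{-1}]$ is a filtered colimit of hypersheaves. By the remarks after (1), $Q\simeq\widehat Q$. ∎
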